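# Borel cohomology of Polish groups is sheaf cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tu proposed sheaf cohomology of the nerve as a common generalization of Haefliger's cohomology, the Brauer group and Moore's measurable cohomology. The comparison with Moore's theory is known for locally compact groups and special coefficients, and it fails for general coefficients. We remove local compactness. For every Polish group, the comparison holds in all degrees for all locally Fréchet coefficients. After a change of site it holds for all Polish coefficients. The new theory retains the other identifications, and it is invariant under Morita equivalences that have no local sections. For second countable locally compact groups, we deduce that Moore cohomology equals condensed cohomology for every Polish module.

## 1. Introduction

Let $G$ be a topological groupoid with range and source maps $r,s$ and nerve $G_\bullet$. Put $G^x=r^{-1}(x)$. Let $v:G_n\to G_0$ be the first vertex, $v(g_1,\dots,g_n)=r(g_1)$.

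A *$G$-module* is a bundle $A\to G_0$ of abelian topological groups on which $G$ acts continuously by group isomorphisms. The continuous sections of $v^*A$ form a sheaf $\mathcal A^\bullet$ on $G_\bullet$. Tu's main theorem [Tu, Theorem 1.1] asserts that $H^*(G_\bullet;\mathcal A^\bullet)$:

- (a) equals Čech cohomology when the $G_n$ are paracompact (this is stated for any simplicial space);
- (b) equals Haefliger's cohomology for étale groupoids;
- (c) equals Moore's cohomology for locally compact groups and Polish modules;
- (d) gives the Brauer group in degree 2, for $A=\mathbb T$ and $G$ locally compact Hausdorff with a Haar system;
- (e) is invariant under Morita equivalences given by locally trivial principal bundles.

Our main subject is (c). For a Polish group $G$ and a separable metrizable $G$-module $A$, let $H^*_{\rm B}(G,A)$ be the cohomology of the complex of Borel cochains $G^n\to A$. For $G$ locally compact and second countable (lcsc) and $A$ Polish, this is Moore's cohomology [Mo]. The sheaves $\mathcal B^n$ of Borel $A$-valued maps on $G^n$ are flabby. The inclusion $\mathcal A^\bullet\subset\mathcal B^\bullet$ therefore gives a canonical map
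$$\beta:H^n(G_\bullet;\mathcal A^\bullet)\longrightarrow H^n(G_\bullet;\mathcal B^\bullet)=H^n_{\rm B}(G,A).$$

### Previous results

Statement (c) is false as it stands, because a surjection of Polish modules need not induce a surjection of sheaves. Austin and Moore [AM] show that the two theories can differ when $G$ and $A$ are compact. Example 8 below has $G=\mathbb R$.

The best positive results I know are the following.

- For lcsc $G$, Austin and Moore [AM, Theorems A and E] prove (c) when $A$ is a Fréchet space or an abelian Lie group, possibly discrete. For Fréchet $A$ they prove that continuous and Borel cohomology agree. Austin [Au] gives another proof for discrete $A$.
- For finite-dimensional lcsc $G$, Wigner [Wi] treats modules with his "property F", and all Polish modules if $G$ is totally disconnected. See also Wagemann and Wockel [WW, §IV].
- For arbitrary Polish $G$, Brown [Br] treats degree 2. He shows that Borel cochains, and also cochains modulo meager sets, classify extensions.
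- Brink [Bri] compares condensed group cohomology with continuous cohomology.

### New results

Call an abelian topological group $B$ *locally Fréchet* if there are a Fréchet space $V$ and a homomorphism $V\to B$ that is a local homeomorphism. This class contains discrete groups, abelian Lie groups, Fréchet spaces, and groups such as $C^\infty(S^1,\mathbb T)$.

**Theorem A.** *Let $G$ be any Polish group and $A$ a separable metrizable $G$-module.*

1. *If $A$ is locally Fréchet or $G$ is zero-dimensional, then $\beta$ is an isomorphism in all degrees.*
2. *If $A$ is a Fréchet space or $G$ is zero-dimensional, then the inclusion of continuous cochains induces $H^*_{\rm cts}(G,A)\cong H^*_{\rm B}(G,A)$.*

To treat all modules we change the site. Call a groupoid *locally Polish* if $G_0$ and $G_1$ are covered by Polish open sets. Then so is each $G_n$. Such a groupoid need not be Hausdorff or second countable.

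Call a module *tame* if it is étale over $G_0$ (a $G$-sheaf), or if it is locally trivial as a bundle of groups with locally Fréchet fibres. In §2 we define sheaf cohomology groups $H^n_{\mathcal S}(G;A)$, using zero-dimensional Polish spaces as test objects.

**Theorem B.** *Let $G$ be a locally Polish groupoid and $A$ a $G$-module.*

- **(a)** *There is a natural map $\kappa:H^*(G_\bullet;\mathcal A^\bullet)\to H^*_{\mathcal S}(G;A)$. It is an isomorphism if $A$ is tame.*
- **(b)** *If $G$ is étale and $A$ is a $G$-sheaf, then $H^*_{\mathcal S}(G;A)$ is Haefliger's cohomology.*
- **(c)** *If $G$ is any Polish group and $A$ is any separable metrizable module, then $H^*_{\mathcal S}(G;A)\cong H^*_{\rm B}(G,A)$, and this identifies $\kappa$ with $\beta$. Baire measurable cochains modulo meager sets compute the same groups.*
- **(c′)** *If $G$ is a Polish groupoid with $r$ open and $G_0$ zero-dimensional, then $H^*_{\mathcal S}(G;A)$ is computed by the complex of generically continuous cochains defined in §4.*
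- **(d)** *If $G$ is a Hausdorff lcsc groupoid with a Haar system, then $H^2_{\mathcal S}(G;\mathbb T)$ is its Brauer group.*
- **(e)** *Let $\pi:Y\to G_0$ be any continuous open surjection with $Y$ locally Polish, and let $G[Y]=Y\times_{G_0}G\times_{G_0}Y$ be the pullback groupoid. Then $H^*_{\mathcal S}(G;A)\cong H^*_{\mathcal S}(G[Y];\pi^*A)$. For tame $A$, the same holds for Tu's groups.*

Parts (b) and (d) follow at once from (a) and the corresponding parts of Tu's theorem. Part (e) does not require local sections.

Every nonempty Polish space is an open continuous image of $\mathbb N^{\mathbb N}$. So by (e), part (c′) applies to every Polish groupoid with open range map after a pullback. It is a Baire category version of the groupoid Moore complex asked about in [Tu, Remark 6.4].

**Theorem C.** *For every lcsc group $G$ and every Polish $G$-module $A$, Moore cohomology is condensed cohomology:*
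$$H^n_{\rm B}(G,A)\cong \operatorname{Ext}^n_{\mathbb Z[\underline G]}(\mathbb Z,\underline A)\qquad(n\ge0).$$

To my knowledge, Theorem C is new for general Polish modules, and Theorems A and B(c) are the first such comparisons in all degrees without local compactness. Corollary 7 applies them to homeomorphism and diffeomorphism groups. I do not determine all modules for which $\beta$ itself is an isomorphism.

### Method and tools

The earlier proofs in all degrees shift dimension using $L^0(G,A)$, which requires Haar measure. We instead show that suitable comeager subsets of the nerve form a projective resolution.

Several ideas are borrowed. The site and the stalk computation in §3 are modelled on the condensed mathematics of Clausen and Scholze [Sc]. Lemma 1 is the standard construction of a Milyutin map. Brown credits the use of meager sets to Wigner. The cone argument in Lemma 6 adapts the familiar general position argument from group homology.

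Let $\mathcal S$ be the essentially small category of zero-dimensional Polish spaces and continuous maps. We use these standard facts.

- **(F1)** Every open cover of $S\in\mathcal S$ is refined by a countable clopen partition. Every nonempty closed subset of $S$ is a retract [Ke, 7.3].
- **(F2)** A continuous map from $S\in\mathcal S$ lifts through any continuous open surjection of Polish spaces. This is a case of Michael's zero-dimensional selection theorem [Mi].
- **(F3)** A Baire measurable map from a Polish space to a second countable space has continuous restriction to some dense $G_\delta$. A comeager subset of a product of two Polish spaces has comeager many comeager sections (Kuratowski–Ulam). See [Ke, 8.38 and 8.41].
- **(F4)** In a separable metrizable space, a countable union of closed zero-dimensional sets is zero-dimensional, and every zero-dimensional set lies in a zero-dimensional $G_\delta$ [En, 1.3.1 and 1.2.14].
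- **(F5)** The hypercohomology of a bounded below complex of levelwise acyclic sheaves on a simplicial space is computed by the double complex of global sections [De, §5.2].

## 2. The site

Let $G$ be a locally Polish groupoid. Define a category $\mathcal S_G$ as follows. Its objects are pairs $(S,x)$ with $S\in\mathcal S$ and $x:S\to G_0$ continuous. A morphism $(S',x')\to(S,x)$ is a pair of continuous maps $f:S'\to S$ and $\gamma:S'\to G$ with $r\gamma=x'$ and $s\gamma=xf$. Composition is
$$(f,\gamma)(f',\gamma')=(ff',\ \gamma'\cdot(\gamma f')).$$

The covers are the countable clopen partitions. So a sheaf is a presheaf that takes such partitions to products. The category $\mathrm{Ab}(G)$ of abelian sheaves has enough injectives. Its kernels and cokernels are computed objectwise, since products of abelian groups are exact.

A $G$-space $P\to G_0$ defines a sheaf of sets: $P(S,x)$ is the set of continuous lifts $y:S\to P$ of $x$, and $(f,\gamma)^*y=\gamma\cdot(yf)$. In particular, a $G$-module defines an object of $\mathrm{Ab}(G)$. Write $\mathbb Z[P]$ for the free abelian sheaf on $P$. For $F\in\mathrm{Ab}(G)$ define
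$$H^n_{\mathcal S}(G;F)=\operatorname{Ext}^n_{\mathrm{Ab}(G)}(\mathbb Z,F).$$

For a space $T$ over $G_0$, let $\langle T\rangle=G\times_{s,G_0}T$ be the free $G$-space on $T$. Put
$$\mathbb Z\langle T\rangle=\mathbb Z[\langle T\rangle],\qquad F(T)=\operatorname{Hom}(\mathbb Z\langle T\rangle,F).$$
If $T\in\mathcal S$, then $\langle T\rangle$ is the sheaf represented by $T$. In that case $F(T)$ has its usual meaning, and **$\mathbb Z\langle T\rangle$ is projective**.

**Proof of the first assertion of Theorem B(e).** The functor $\mathcal S_{G[Y]}\to\mathcal S_G$, $(S,y)\mapsto(S,\pi y)$, is fully faithful by the definition of $G[Y]$.

It is also surjective on objects. Indeed, cover $Y$ by Polish open sets whose images are Polish. Given $x:S\to G_0$, partition $S$ into clopen pieces each mapping into one such image, and lift each piece by (F2).

The functor is thus an equivalence that respects covers. The induced equivalence of sheaf categories carries $A$ to $\pi^*A$. ∎

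The second assertion of (e) will follow from (a), since pullbacks of tame modules are tame.

## 3. Comparison with Tu's cohomology

For a map $W\to T$, write $W^{[k]}$ for the $(k+1)$-fold fibre product over $T$.

**Lemma 1.** *Every Polish space $T$ admits a continuous surjection $p:W\to T$ with the following properties.*

1. *Each $W^{[k]}$ lies in $\mathcal S$, and $W^{[k]}\to T$ is closed with compact fibres.*
2. *Every continuous map $S\to T$, with $S\in\mathcal S$ or $S$ profinite, lifts to $W$.*
3. *There is a weakly continuous family of probability measures $\mu_t$ on the fibres $p^{-1}(t)$.*
4. *The map $p$ has a Borel section.*

*The same then holds for $W_U=p^{-1}(U)\to U$, for every open $U\subset T$.*

*Proof.* Embed $T$ as a $G_\delta$ in a compact metric space $Q$. For $m\ge1$ choose a finite partition of unity $(\varphi_{m,i})_{i\in I_m}$ on $Q$ whose supports have diameter at most $1/m$. Let
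$$K=\Big\{(t,(i_m))\in Q\times\prod_m I_m:\ t\in\operatorname{supp}\varphi_{m,i_m}\text{ for all }m\Big\}.$$
This compact space surjects onto $Q$. It injects into $\prod I_m$, so it is zero-dimensional. Let $W\subset K$ be the preimage of $T$. Then $W^{[k]}$ is the full preimage of $T$ in the compact space $K^{[k]}$, which gives (1).

For (2), given $f:S\to T$, choose for each $m$ a locally constant $i_m:S\to I_m$ with $\varphi_{m,i_m(u)}(f(u))>0$ for all $u\in S$.

For (3), take $\mu_t=\delta_t\otimes\bigotimes_m\sum_i\varphi_{m,i}(t)\delta_i$. The mass of each cylinder set is continuous in $t$.

For (4), order each $I_m$ and take the least $i$ with $\varphi_{m,i}(t)>0$. ∎

Suppose that $T$ lies over $G_0$. By (2), the map $\langle W\rangle(S,x)\to\langle T\rangle(S,x)$ is surjective. Its Čech nerve is $\langle W^{[\bullet]}\rangle(S,x)$. Hence $\mathbb Z\langle W^{[\bullet]}\rangle\to\mathbb Z\langle T\rangle$ is a projective resolution. The same applies over each open $U\subset T$, so
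$$\operatorname{Ext}^k(\mathbb Z\langle U\rangle,F)=H^k\big(F(W_U^{[\bullet]})\big),\tag{1}$$
compatibly with restriction. Since $p$ is a quotient map, the case $k=0$ shows that for a $G$-module $A$, the group $A(U)$ consists of the continuous sections over $U$ of the pullback of $A$.

We will repeatedly use the following form of the cocycle identity. If $c$ is a cocycle of degree $k\ge1$ and $w,w_0,\dots,w_k$ lie in one fibre of $p$, then
$$c(w_0,\dots,w_k)=\sum_i(-1)^ic(w,w_0,\dots,\widehat{w_i},\dots,w_k).\tag{2}$$

Now let
$$E_n=\{(\gamma_0,\dots,\gamma_n)\in G^{n+1}:r\gamma_0=\dots=r\gamma_n\}.$$
This is a simplicial $G$-space. It maps to the nerve by
$$q(\gamma_0,\dots,\gamma_n)=(\gamma_0^{-1}\gamma_1,\dots,\gamma_{n-1}^{-1}\gamma_n),$$
with $q=s$ in degree 0. For $X\subset G_n$, regarded as a space over $G_0$ through $v$, the map $(\gamma_0,q)$ identifies $q^{-1}(X)$ with $\langle X\rangle$. Since $E_n(S,x)=E_0(S,x)^{n+1}$ and $E_0(S,x)\neq\emptyset$, the complex $\mathbb Z[E_\bullet]\to\mathbb Z$ is a resolution.

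For $F\in\mathrm{Ab}(G)$, the assignment $U\mapsto F(U)$ is a sheaf on $G_n$. Indeed, by (F1) the sheaf $\langle\bigcup U_i\rangle$ is the union of its subsheaves $\langle U_i\rangle$, and these intersect in $\langle U_i\cap U_j\rangle$. The simplicial structure of $E_\bullet$ makes these into a sheaf $\varepsilon F$ on $G_\bullet$. For a $G$-module we have $\varepsilon A=\mathcal A^\bullet$.

**Proposition 2.** *There is a spectral sequence, natural in $F$,*
$$H^i(G_\bullet;R^j\varepsilon F)\Longrightarrow H^{i+j}_{\mathcal S}(G;F).$$
*On $G_n$, the sheaf $R^j\varepsilon F$ is the sheafification of $U\mapsto\operatorname{Ext}^j(\mathbb Z\langle U\rangle,F)$.*

*Proof.* Let $F\to I^\bullet$ be an injective resolution. The cohomology sheaves of $\varepsilon I^\bullet$ are as described.

Each $\varepsilon I^j$ is levelwise flabby, because $\mathbb Z\langle U\rangle\to\mathbb Z\langle G_n\rangle$ is injective. By (F5), the double complex
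$$\Gamma(G_i,\varepsilon I^j)=\operatorname{Hom}(\mathbb Z[E_i],I^j)$$
computes the hypercohomology of $\varepsilon I^\bullet$. Since $\mathbb Z[E_\bullet]$ resolves $\mathbb Z$, it also computes $\operatorname{Ext}^*(\mathbb Z,F)$. Now take the hypercohomology spectral sequence. ∎

Let $\kappa$ be the edge map. The next proposition proves Theorem B(a), and hence also (b), (d) and the rest of (e).

**Proposition 3.** *If $A$ is tame, then $R^k\varepsilon A=0$ for $k\ge1$.*

*Proof.* Fix $t\in G_n$ and a Polish open neighbourhood $T$ of $t$. Take $p:W\to T$ from Lemma 1 and put $L=p^{-1}(t)$. By (1), the stalk at $t$ is
$$\varinjlim_{U\ni t}H^k\big(A(W_U^{[\bullet]})\big).$$
By Lemma 1(1), the sets $W_U^{[k]}$ form a neighbourhood basis of the compact set $L^{k+1}$ in $W^{[k]}$.

*Étale case.* A section of a sheaf over a closed subset of a metrizable space is the same as a germ of sections near that subset [Go, II.3.3.1]. So the limit complex consists of the locally constant maps $L^{k+1}\to A_{v(t)}$. It is exact in positive degrees by (2), applied with a fixed $w\in L$.

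*Locally Fréchet case.* Shrink $T$ so that $v^*A|_T=T\times B$. Let $e:V\to B$ be a homomorphism from a Fréchet space that is a local homeomorphism. Let $c:W_U^{[k]}\to B$ be a continuous cocycle.

Fix $w\in L$. By (F1), the map $c(w,\cdot):L^k\to B$ extends to a continuous $b_0:W_U^{[k-1]}\to B$. By (2), the cocycle $c'=c-db_0$ vanishes on $L^{k+1}$.

Choose a symmetric open neighbourhood $N$ of $0$ in $V$ such that $e$ is injective on the sum of $k+2$ copies of $N$. After shrinking $U$, the cocycle $c'$ takes values in $e(N)$. Then $c'=e\tilde c$ for a continuous $N$-valued map $\tilde c$, and $d\tilde c=0$ by the choice of $N$. Put
$$b(w_1,\dots,w_k)=\int\tilde c(u,w_1,\dots,w_k)\,d\mu_{p(w_1)}(u).$$

This map is continuous. Indeed, along a convergent sequence of arguments, the measures $\mu_{p(w_1)}\otimes\delta_{(w_1,\dots,w_k)}$ converge weakly and are supported in a single compact subset of $W_U^{[k]}$. On that subset, $\tilde c$ is a uniform limit of finite sums $\sum f_iv_i$ with $f_i$ continuous and real-valued and $v_i\in V$.

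Integrating (2) gives $db=\tilde c$. Hence $c=d(b_0+eb)$ over a neighbourhood of $t$. ∎

## 4. Generic resolutions

In this section $G$ is a Polish groupoid, $r$ is open, and $G_0$ is zero-dimensional. Every Polish group satisfies these assumptions.

Call $X\subset G_n$ **generic** if it is a $G_\delta$ and if, for every $x\in G_0$, every $0\le j\le n$ and every $\gamma_j\in G^x$, the slice
$$\{(\gamma_i)_{i\ne j}\in(G^x)^n:\ q(\gamma_0,\dots,\gamma_n)\in X\}$$
is dense in $(G^x)^n$.

For $n=0$ this means $X=G_0$. For $n=1$ it means that $X$ is a $G_\delta$ that is dense in every fibre of $r$ and of $s$. For a group it means that $X$ is a dense $G_\delta$ in $G^n$.

Countable intersections of generic sets are generic, by Baire's theorem. Define the *generically continuous cochains* by
$$C^n_{\rm gen}(G;A)=\varinjlim_{X\subset G_n\text{ generic}}\{\text{continuous sections of }v^*A\text{ over }X\}.$$
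Part (1) of the next lemma shows that the usual differential is defined on these groups.

For $X\subset G_{n+1}$, let $X^*\subset G_n$ be the set of points $y$ such that $X$ is dense in the fibre over $y$ of the last face map $d_{n+1}$. If $y=q(\gamma_0,\dots,\gamma_n)$ with $\gamma_i\in G^x$, this fibre is homeomorphic to $G^x$ through $\gamma\mapsto q(\gamma_0,\dots,\gamma_n,\gamma)$.

**Lemma 4.**

1. *Preimages of generic sets under face maps are generic.*
2. *If $X\subset G_{n+1}$ is generic, so is $X^*$.*
3. *Each $G_n$ has a zero-dimensional generic subset.*

*Proof.* (1) Let $X\subset G_{n-1}$ be generic, and consider a slice of $d_i^{-1}X$ with $\gamma_j$ fixed. If $j\neq i$, it is the product of a slice of $X$ with $G^x$. If $j=i$, it is $q^{-1}(X)\cap(G^x)^n$, which is dense because all its own slices are dense.

(2) Write $X=\bigcap_m O_m$ with $O_m$ open, and let $(V_l)$ be a countable base of $G_{n+1}$. The map $d=d_{n+1}$ is a pullback of $r$, so it is open. By Baire's theorem in its fibres,
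$$X^*=\bigcap_{m,l}\Big((G_n\setminus d(V_l))\cup d(V_l\cap O_m)\Big).$$
So $X^*$ is a $G_\delta$. Now fix $\gamma_j$ with $j\le n$. The corresponding slice of $X$ is comeager in $(G^x)^n\times G^x$. By Kuratowski–Ulam, the slice of $X^*$ is comeager in $(G^x)^n$.

(3) For each $V$ in a countable base of $G$, use (F2) to choose continuous sections of $r:V\to r(V)$ and $s:V\to s(V)$. The image of each section is zero-dimensional. It is also locally closed in $G$, hence an $F_\sigma$. By (F4), all these images lie in one zero-dimensional $G_\delta$ set $N$.

By construction, $N$ is dense in every fibre of $r$ and $s$, so it is generic. For $n\ge1$, the zero-dimensional set $G_n\cap N^n$ is generic by (1). For $n=0$ take $G_0$. ∎

Call a sequence of zero-dimensional generic sets $X_n\subset G_n$ **admissible** if, for all $n$ and $i$,
$$d_i(X_{n+1})\subset X_n\qquad\text{and}\qquad X_n\subset X_{n+1}^*.$$

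**Lemma 5.** *Given generic sets $D_n\subset G_n$, there is an admissible sequence with $X_n\subset D_n$ for all $n$.*

*Proof.* By Lemma 4(3), choose zero-dimensional generic sets $X^0_n\subset D_n$. Define recursively
$$X_n^{m+1}=X_n^m\cap(X_{n+1}^m)^*\cap\bigcap_i d_i^{-1}(X_{n-1}^m),$$
omitting the last term when $n=0$. By Lemma 4 these sets are generic, and so is $X_n=\bigcap_mX_n^m$.

The face condition holds by construction. By Baire's theorem in the fibres, $X_n\subset\bigcap_m(X_{n+1}^m)^*=X_{n+1}^*$. ∎

**Lemma 6.** *If $X_\bullet$ is admissible, then $\mathbb Z[q^{-1}X_\bullet]\to\mathbb Z$ is a projective resolution in $\mathrm{Ab}(G)$.*

*Proof.* The face condition makes this a subcomplex of $\mathbb Z[E_\bullet]\to\mathbb Z$. Its terms $\mathbb Z\langle X_n\rangle$ are projective, because $X_n\in\mathcal S$.

We prove exactness before sheafification, at each object $(S,x)$. The augmentation is onto because $X_0=G_0$. Let $z=\sum_l m_l\sigma_l$ be an $n$-cycle of the augmented complex. Here the $\sigma_l:S\to q^{-1}X_n$ are finitely many continuous maps over $x$. Put
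$$R=\{(t,\gamma)\in S\times_{x,r}G:\ q(\sigma_l(t),\gamma)\in X_{n+1}\text{ for all }l\}.$$
This is a $G_\delta$ in a Polish space, so it is Polish.

Since $X_n\subset X_{n+1}^*$, the set $R$ is dense in every fibre of the open surjection $S\times_{x,r}G\to S$. So for each open set $O$, the sets $R\cap O$ and $O$ have the same image in $S$. Thus $R\to S$ is an open surjection. By (F2) it has a continuous section $t\mapsto(t,\gamma(t))$.

Appending $\gamma$ to each $\sigma_l$ gives a chain $z*\gamma$ in $q^{-1}X_{n+1}$. In the augmented chain complex of $E_\bullet(S,x)$ we have
$$\partial(z*\gamma)=(\partial z)*\gamma+(-1)^{n+1}z=(-1)^{n+1}z.$$
So $z$ is a boundary in the subcomplex. ∎

By Lemma 5, the admissible sequences are directed under shrinking. By Lemma 6, each inclusion between them is a map of projective resolutions of $\mathbb Z$. Therefore, for every $F\in\mathrm{Ab}(G)$,
$$H^n_{\mathcal S}(G;F)=H^n\big(F(X_\bullet)\big)=H^n\Big(\varinjlim_{X_\bullet}F(X_\bullet)\Big).\tag{3}$$
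For $F=A$, Lemma 5 identifies the limit complex with $C^\bullet_{\rm gen}(G;A)$. **This proves Theorem B(c′).**

## 5. Polish groups

Let $G$ be a Polish group and $A$ a separable metrizable $G$-module.

**Proof of Theorem B(c).** Let $A_{\rm B}(S)$ be the group of Borel maps $S\to A$. Since $G$ and $A$ are second countable, pointwise addition and the pointwise action preserve Borel maps. So $A_{\rm B}$ is an object of $\mathrm{Ab}(G)$ containing $A$.

*Step 1: $H^*_{\mathcal S}(G;A_{\rm B})=H^*_{\rm B}(G,A)$.* Let $U$ be Polish, and let $\sigma$ be a Borel section of the cover $p:W\to U$ from Lemma 1. Taking $w=\sigma(p(w_0))$ in (2) shows that $A_{\rm B}(W^{[\bullet]})$ is exact in positive degrees. A $0$-cocycle $c$ descends to the Borel map $c\sigma$ on $U$.

By (1), it follows that $\varepsilon A_{\rm B}=\mathcal B^\bullet$ and that $\operatorname{Ext}^k(\mathbb Z\langle U\rangle,A_{\rm B})=0$ for $k\ge1$. By Proposition 2,
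$$\kappa:H^*_{\rm B}(G,A)=H^*(G_\bullet;\mathcal B^\bullet)\to H^*_{\mathcal S}(G;A_{\rm B})$$
is an isomorphism.

*Step 2: $H^*_{\mathcal S}(G;A)\to H^*_{\mathcal S}(G;A_{\rm B})$ is an isomorphism.* By (3), it suffices to show that the injective map
$$\varinjlim A(X_n)\to\varinjlim A_{\rm B}(X_n)$$
is onto. By (F3), a Borel map $X_n\to A$ has continuous restriction to a dense $G_\delta$ subset $D$ of $X_n$. The set $D$ is generic in $G^n$. By Lemma 5, there is a smaller admissible sequence $X'_\bullet$ with $X'_n\subset D$. This proves surjectivity.

The two steps give the isomorphism in (c). Naturality of $\kappa$ for the inclusion $A\to A_{\rm B}$ identifies $\kappa$ with $\beta$. Finally, by (F3), $C^\bullet_{\rm gen}(G;A)$ is the complex of Baire measurable cochains modulo meager sets. The last assertion of (c) therefore follows from (c′). ∎

**Proof of Theorem A.** If $A$ is locally Fréchet, then $\kappa$ is an isomorphism by Proposition 3. If $G$ is zero-dimensional, then $\mathbb Z\langle U\rangle$ is projective for every open $U\subset G^n$, so $\kappa$ is an isomorphism by Proposition 2. Theorem B(c) now gives (1).

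In case (2), each $\mathcal A^n$ is acyclic. For Fréchet $A$ it is a fine sheaf, and for zero-dimensional $G$ the global section functor is exact by (F1). By (F5), continuous cochains compute $H^*(G_\bullet;\mathcal A^\bullet)$, and $\beta$ is induced by their inclusion in the Borel cochains. ∎

**Corollary 7.** *Let $A$ be a countable discrete abelian group with trivial action, and let $M$ be a closed smooth manifold.*

1. *For every locally contractible Polish group $G$, the group $H^*_{\rm B}(G,A)$ is the singular cohomology $H^*(BG;A)$. This applies to $\mathrm{Diff}(M)$ and $\mathrm{Homeo}(M)$.*
2. *Every $A$-valued cocycle of the abstract group $\mathrm{Homeo}(M)$, in any degree, is cohomologous to a Borel cocycle. A Borel cocycle that is a coboundary is the coboundary of a Borel cochain.*

*Proof.* (1) Sheafified singular cochains give a flabby resolution of the constant sheaf on each $G^n$. The double complex of singular cochains of $G_\bullet$ computes the cohomology of the fat realization $BG$. This gives the standard isomorphism $H^*(G_\bullet;A)\cong H^*(BG;A)$, natural in $G$. Now apply Theorem A. The group $\mathrm{Diff}(M)$ is a Fréchet manifold, and $\mathrm{Homeo}(M)$ is locally contractible by Černavskiĭ and Edwards–Kirby [EK].

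(2) Let $G=\mathrm{Homeo}(M)$, and let $\delta:G^\delta\to G$ be the identity map from the underlying discrete group. The composite
$$H^*(G_\bullet;A)\xrightarrow{\ \beta\ }H^*_{\rm B}(G,A)\longrightarrow H^*(G^\delta,A)$$
is induced by the inclusions of sheaves $A\subset\mathcal B^\bullet\subset\delta_*A$. So it equals $\delta^*$. By Thurston's theorem [Th, McD], $BG^\delta\to BG$ is an integral homology isomorphism, so $\delta^*$ is bijective. Since $\beta$ is bijective, so is the second map. ∎

Some hypothesis is necessary in Theorem A(1), even for Lie groups.

**Example 8.** Let
$$E=\{x\in\ell^1:x_m\in2^{-m}\mathbb Z\text{ for all }m\ge0\}.$$
This is a totally disconnected Polish group. Summation $E\to\mathbb R$ is onto, and binary expansion gives a Borel section $\sigma$. Let $A$ be the kernel, with trivial action of $G=\mathbb R$.

Continuous maps from open subsets of $\mathbb R^n$ to $A$ are locally constant. So $\mathcal A^\bullet$ is a constant sheaf on a levelwise contractible simplicial space, and $H^2(G_\bullet;\mathcal A^\bullet)=0$.

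However, the Borel cocycle $\sigma(t)+\sigma(u)-\sigma(t+u)$ is not a Borel coboundary. Otherwise $E\to\mathbb R$ would be split by a Borel homomorphism. That homomorphism would be continuous [Ke, 9.10], hence zero. Therefore $H^2_{\rm B}(\mathbb R,A)\neq0$.

## 6. Proof of Theorem C

We use sheaves on profinite sets of cardinality below a fixed uncountable strong limit cardinal, with finite jointly surjective families as covers [Sc]. As usual, $\underline X(S)=C(S,X)$. The proof also works with metrizable profinite sets.

The next lemma adapts the approximation argument of [Sc, Lecture III].

**Lemma 9.** *If $A$ is a Polish abelian group and $S$ is profinite, then $H^k_{\rm cond}(S,\underline A)=0$ for $k\ge1$.*

*Proof.* By Cartan's criterion, it suffices to show that for each surjection $S'\to S$ of profinite sets, the Čech complex $C(S'^{[\bullet]},A)$ is exact in positive degrees. Fix a complete invariant metric on $A$, and let $\|c\|$ denote the supremum of the distances from the values of $c$ to $0$. Write $S'\to S$ as a cofiltered limit of surjections of finite sets $S'_j\to S_j$.

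Let $c$ be a cocycle of degree $k\ge1$, and let $\eta>0$. Choose a locally constant $c'$ with $\|c-c'\|\le\eta$. Then
$$\|c'\|\le\|c\|+\eta,\qquad\|dc'\|\le(k+2)\eta.$$
The cochain $c'$ comes from a finite stage $j$. After increasing $j$, these bounds hold at that stage too. This is because, in a cofiltered system of finite sets, the images in a given stage stabilize to the image of the limit.

A section of $S'_j\to S_j$ gives a contracting homotopy $h$ that does not increase $\|\cdot\|$. The pullback $b$ of $hc'$ then satisfies
$$\|b\|\le\|c\|+\eta,\qquad\|c-db\|\le(k+3)\eta.$$
Repeat this with $c-db$ in place of $c$, using $\eta=2^{-m}$ at step $m$. The resulting series $\sum b_m$ converges uniformly to a continuous primitive of $c$. ∎

Let $G$ be lcsc, and take $p:W\to G$ from Lemma 1. Since $p$ is proper, $W$ is locally compact. Following Tu's construction of semi-simplicial covers, put
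$$P_n=\big\{(\gamma_0,\dots,\gamma_n;(w_{ij})_{i<j}):\ \gamma_i\in G,\ w_{ij}\in W,\ p(w_{ij})=\gamma_i^{-1}\gamma_j\big\}.$$
This is a semi-simplicial $G$-space. We have $P_n\cong G\times Y_n$, where
$$Y_n=\{(w_{ij}):p(w_{ij})p(w_{jk})=p(w_{ik})\text{ for }i<j<k\}.$$
The space $Y_n$ is closed in a finite power of $W$. So it lies in $\mathcal S$, and it is a countable disjoint union of metrizable profinite sets.

Let $S$ be profinite or in $\mathcal S$. By Lemma 1(2), choose a continuous lift $\ell(\gamma):S\to W$ of every continuous $\gamma:S\to G$. Define $h:C(S,P_n)\to C(S,P_{n+1})$ by prepending the vertex $1$ and labelling the new edges by $\ell(\gamma_0),\dots,\ell(\gamma_n)$. Then $d_0h=\mathrm{id}$ and $d_{i+1}h=hd_i$. Hence $\mathbb Z[P_\bullet]\to\mathbb Z$ is a resolution, both in $\mathrm{Ab}(G)$ and in condensed $\mathbb Z[\underline G]$-modules.

In $\mathrm{Ab}(G)$, its terms $\mathbb Z\langle Y_n\rangle$ are projective. On the condensed side, Lemma 9 gives
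$$\operatorname{Ext}^k_{\mathbb Z[\underline G]}(\mathbb Z[\underline{P_n}],\underline A)=H^k_{\rm cond}(Y_n,\underline A)=0\qquad(k\ge1).$$
So the complex of continuous equivariant maps $P_\bullet\to A$ computes both $H^*_{\mathcal S}(G;A)$ and $\operatorname{Ext}^*_{\mathbb Z[\underline G]}(\mathbb Z,\underline A)$. Theorem B(c) completes the proof. ∎
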